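\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Algebraic limit cycles of degree five]{Quadratic differential systems with algebraic\\ limit cycles of degree five: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alberich-Carrami\~nana, Ferragut and Llibre found a second family of quadratic systems with an algebraic limit cycle of degree 5, by letting a plane Cremona map act on a family of degree 4. We give a short and self-contained proof of their theorem. One change of variables turns the quintic into the curve $v^2+au+1/u=1$. Its invariance, its components, the singular points on it and the hyperbolicity of its oval are then read from the new equations. The same argument covers the first family of degree 5, and the index of a large circle shows that the two families are not topologically equivalent.
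\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{e1}
\dot x=p(x,y),\quad \dot y=q(x,y)
\end{equation}
be a real polynomial differential system of degree two. For a function $h$ we write $\dot h=ph_x+qh_y$. An algebraic curve $f=0$ is {\it invariant} when $\dot f=kf$ for a polynomial $k$, its {\it cofactor}. An isolated periodic orbit is a {\it limit cycle}. It is {\it algebraic of degree $n$} when it lies on an irreducible invariant curve of degree $n$, and {\it hyperbolic} when the derivative of its return map is different from $1$. Two systems are {\it topologically equivalent} when a homeomorphism of the plane maps the orbits of one onto those of the other, keeping or reversing the direction of time. An equivalence in the Poincar\'e disk restricts to an equivalence in this sense.

\smallskip

Algebraic limit cycles are among the few explicit examples available for Hilbert's $16^{th}$ problem in degree two. Eight families of them are listed in \cite{AFL,GaGi}. The last one, of degree 5, is the main result on limit cycles of Alberich-Carrami\~nana, Ferragut and Llibre \cite{AFL}. Our aim is to prove their theorem in full by elementary means. We use neither projective foliations nor the existence of any other limit cycle, and the only results we quote are textbook properties of the Poincar\'e index.

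\smallskip

Section \ref{S.Known} recalls the two families of degree 5 and the earlier proofs. Section \ref{S.NF} establishes the normal form on which the argument rests. The theorem is stated in section \ref{S.results} and proved in section \ref{S.proof}.

\section{The known families having an algebraic limit cycle of degree five}\label{S.Known}

The first family, called CLS5, is due to Christopher, Llibre and \'Swirszcz \cite{CLS}. It is
\begin{equation}\label{CLS5}
\begin{split}
\dot x&=28x+2 (16-\alpha^2) (\alpha+12) x^2+6 (3 \alpha-4) xy-\frac{12}{\alpha+4}y^2,\\
\dot y&=2 (16-\alpha^2)x+8 y+(16-\alpha^2) (\alpha+12)xy+2 (5 \alpha-12) y^2,
\end{split}
\end{equation}
with $\alpha\in(3\sqrt7/2,4)$. The second one \cite{AFL}, called AFL5, is
\begin{equation}\label{QS}
\begin{split}
\dot x&=-8x+\frac\gamma2(\gamma-16)y-(5\gamma-64)x^2+\frac\gamma8(\gamma^2-256)xy,\\
\dot y&=-28y+\frac{24}{\gamma}x^2-3(3\gamma-32)xy+\frac\gamma4(\gamma^2-256)y^2,
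\end{split}
\end{equation}
with $\gamma\in I_1=(0,8-3\sqrt7)$. Its curve and its cofactor are given by
\begin{equation}\label{f}
\begin{split}
f={}&\gamma y^2-4x^2y+\frac4\gamma x^4+\frac\gamma2(\gamma-12)xy^2-(\gamma-24)x^3y-\frac{24}\gamma x^5\\
&-\frac{\gamma^2}4(\gamma-16)y^3+\frac\gamma{16}(\gamma^2-256)x^2y^2+(\gamma+16)x^4y,\\
k={}&-56-2(13\gamma-152)x+\frac{3\gamma}4(\gamma^2-256)y.
\end{split}
\end{equation}
If we exchange $x$ and $y$ in \eqref{CLS5}, reverse the time and put $\gamma=2\alpha+8$, we obtain \eqref{QS} with $\gamma\in I_2=(8+3\sqrt7,16)$. So it suffices to study \eqref{QS}.

\smallskip

In \cite{CLS} and \cite{AFL} these systems are produced from the quartic family of Chavarriga, Llibre and Sorolla \cite{CLSo} by the birational map $(x,y)\mapsto(1/x,y/x^2)$, and the limit cycle is inherited from that family. In \cite{AFL} the map is applied to projective 1-forms. The arXiv version of that paper infers the topological non-equivalence of AFL5 and CLS5 from the absence of an affine equivalence, which by itself does not exclude a homeomorphism.

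Giacomini and Grau \cite{GiGr} proved that the quartic limit cycle, and hence its birational images, is hyperbolic. They first show that the cofactor and the divergence have the same integral over the cycle, and then integrate a suitable combination of both along the two halves of the oval. Gasull and Giacomini \cite{GaGi} proved that the eight families have no other limit cycle, by exhibiting functions whose derivative has constant sign.

\smallskip

We take the map $(1/x,y/x^2)$ from \cite{CLS,AFL}, and the formula for the return map in terms of a cofactor from \cite{GiGr}. The search for a square in a derivative is in the spirit of \cite{GaGi}, and vector fields shaped like \eqref{NF} below were used by Christopher \cite{Ch} to prescribe algebraic limit cycles. What we add is the variable $v$, which brings \eqref{QS} to that shape, and the arguments of section \ref{S.proof}.

\section{A normal form}\label{S.NF}

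For $\gamma\ne0$ we set
\[
a=\frac{\gamma(16-\gamma)}4,\qquad b=\frac{\gamma(\gamma^2-256)}8,\qquad c=\frac{\gamma-12}4 .
\]
Note that $0<a<1/4$ if and only if $\gamma\in I_1\cup I_2$. We introduce the variables
\[
\xi=\frac1x,\qquad \eta=\frac y{x^2},\qquad u=\eta-\frac2\gamma,\qquad z=\xi+c,\qquad v=z+\frac1{2u}.
\]
The map $(x,y)\mapsto(u,v)$ is a diffeomorphism from $\{x\neq0,\,u\ne0\}$ onto $\{u\ne0,\,\xi\ne0\}$, where $\xi=v-1/(2u)-c$. Its inverse is $(x,y)=(1/\xi,\eta/\xi^2)$.

\begin{proposition}\label{P.NF}
Let $G=v^2+au+1/u-1$ and $m=au-1/u$. Then $f=\gamma x^6u^2G$, and system \eqref{QS} becomes
\begin{equation}\label{NF}
\dot u=-4xu\big((v+3)v-G\big),\qquad \dot v=2x\big((v+3)m+4G\big).
\end{equation}
\end{proposition}

\begin{proof}
Taking the terms of $f$ three at a time, in the order of \eqref{f}, we have
\begin{equation}\label{R}
\frac f{\gamma x^6}=u^2\xi^2+u(2cu+1)\xi+R,\qquad R=\eta\Big(a\eta^2+\frac{\gamma^2-256}{16}\,\eta+\frac{\gamma+16}\gamma\Big).
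\end{equation}
Expanding in powers of $\eta$ shows that $R=(cu+\frac12)^2+au^3-u^2+u$. Therefore
\begin{equation}\label{F}
\frac f{\gamma x^6}=\Big(uz+\frac12\Big)^2+u(au^2-u+1)=u^2G.
\end{equation}
Next, the chain rule and the substitution $\eta=u+2/\gamma$, $\xi=z-c$ give
\begin{alignat*}{2}
\xi\dot u&=4a\eta^2+(\gamma-32)\eta-12u\xi&&=4au^2-4u-2-12uz,\\
\xi\dot z&=8\xi^2+(2a\eta+5\gamma-64)\xi-b\eta&&=8z^2+2auz+14au+3a-8.
\end{alignat*}
(Up to the time factor, this is the quartic family of \cite{CLSo}.) Putting $z=v-1/(2u)$ we get
\[
\xi\dot u=-4u\Big(3v+1-au-\frac1u\Big),\qquad
\xi\dot v=\xi\dot z-\frac{\xi\dot u}{2u^2}=8v^2+2mv+14au+\frac2u-8,
\]
which is \eqref{NF}.
\end{proof}

\section{Main result on limit cycles}\label{S.results}

\begin{theorem}\label{T}
Consider system \eqref{QS} with $\gamma\ne0$, and the polynomials \eqref{f}.
\begin{enumerate}
\item[{\rm(a)}] The curve $f=0$ is an irreducible invariant algebraic curve of degree five with cofactor $k$.
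\item[{\rm(b)}] If $\gamma\in I_1\cup I_2$, the real curve $f=0$ has two components. One is an oval, and it is a hyperbolic limit cycle. The other is homeomorphic to a straight line and contains exactly two singular points of the system.
\item[{\rm(c)}] No system {\rm AFL5} is topologically equivalent to a system {\rm CLS5}.
\end{enumerate}
\end{theorem}

With $\gamma\in I_1$ this is the theorem of \cite{AFL}, together with the hyperbolicity that follows from \cite{GiGr}. With $\gamma\in I_2$ it gives the limit cycle of degree 5 of \cite{CLS}.

\begin{remark}
The other theorem stated in \cite[Section 5]{AFL} is not needed here, but it also reduces to the chain rule. It says that $(x,y)\mapsto(\xi,\eta)$ takes \eqref{e1} to a quadratic system when $p=\sum a_{ij}x^iy^j$ and $q=\sum b_{ij}x^iy^j$ satisfy $a_{00}=b_{00}=a_{02}=0$ and $b_{02}=2a_{11}$. Indeed, after multiplication by $-\xi$ the transformed vector field has components
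\begin{align*}
\xi^3p&=a_{20}\xi+a_{11}\eta+a_{10}\xi^2+a_{01}\xi\eta,\\
2\xi^2\eta p-\xi^3q&=-b_{20}\xi+(2a_{20}-b_{11})\eta-b_{10}\xi^2+(2a_{10}-b_{01})\xi\eta+2a_{01}\eta^2,
\end{align*}
because the only other term, $(2a_{11}-b_{02})\eta^2/\xi$, vanishes.
\end{remark}

\section{Proof of Theorem \ref{T}}\label{S.proof}

\subsection{The invariant curve}
Since $uG_u=m$ and $G_v=2v$, equations \eqref{NF} give
\begin{equation}\label{Gdot}
\dot G=\kappa\,G,\qquad \kappa=4x(m+4v).
\end{equation}
From $f=\gamma x^6u^2G$ we deduce that $\dot f/f$ equals
\[
6\frac{\dot x}x+2\frac{\dot u}u+\kappa=6\frac{\dot x}x+x(12au-8z-8)=6\frac{\dot x}x+\frac{12ay}x+(4\gamma-80)x-8=k.
\]
Thus $\dot f=kf$ on a dense set, and hence everywhere.

\smallskip

The polynomial \eqref{F} is quadratic in $z$, and its coefficients are coprime in $\C[u]$. Its discriminant $-4u^3(au^2-u+1)$ has odd order at $u=0$, so it is not a square. Hence \eqref{F} is irreducible in $\C[u,z]=\C[\xi,\eta]$. In any factorization $f=f_1f_2$, one factor is therefore a unit of $\C[\xi,\xi^{-1},\eta]=\C[x,x^{-1},y]$, that is, a constant times a power of $x$. But
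\begin{equation}\label{axis}
f(0,y)=\gamma y^2(1+ay)
\end{equation}
is not identically zero, so this factor is constant. The degree of $f$ is five because of the term $-24x^5/\gamma$. This proves (a).

\subsection{The two components}
From now on $\gamma\in I_1\cup I_2$, so that $0<a<1/4$. By \eqref{axis} the curve meets $x=0$ at $(0,0)$ and $(0,-1/a)$. By \eqref{F} it has no point with $x\neq0$ and $u=0$. Its remaining points correspond to the points of $G=0$ with $\xi\ne0$.

Where $\xi=0$ we have $u^2G=R$. The quadratic factor of $R$ in \eqref{R} has discriminant $\gamma^2(\gamma^2-256)/256<0$. So the only point of $G=0$ with $\xi=0$ is the one with $\eta=0$, namely
\[
P=(u,v)=(-2/\gamma,-3).
\]

For $u>0$ the function $au+1/u$ is strictly convex, tends to infinity at both ends, and has minimum $2\sqrt a<1$. Thus $G=0$ is an oval in this half-plane, and $|v|<1$ on it. It does not contain $P$, so it corresponds to an oval $\Gamma$ of $f=0$, on which $x\ne0$.

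For $u<0$ the curve $G=0$ is parameterized bijectively by
\[
u=-s^2,\qquad v=\frac{\sqrt{1+s^2+as^4}}s,\qquad s\in\R\setminus\{0\}.
\]
Let $\varphi(s)=(1/\xi,\eta/\xi^2)$ be the corresponding point of $f=0$, and let $s_0$ be the parameter of $P$. Since $\xi=v+1/(2s^2)-c$ and $\eta=2/\gamma-s^2$, we have:
\begin{itemize}
\item $\xi\sim1/(2s^2)$ and $\varphi(s)\to(0,0)$ as $s\to0$;
\item $\xi\sim\sqrt a\,s$ and $\varphi(s)\to(0,-1/a)$ as $s\to\pm\infty$;
\item $\xi\to0$ and $\varphi(s)\to\infty$ as $s\to s_0$.
\end{itemize}
So $\varphi$ extends to a continuous injection of the circle $\R\cup\{\infty\}$ into the sphere $\R^2\cup\{\infty\}$, and by compactness this is an embedding. Removing $s_0$ we obtain a closed subset $\Lambda$ of the plane homeomorphic to a straight line. The curve $f=0$ is the disjoint union of $\Gamma$ and $\Lambda$, which are therefore its components.

\subsection{The singular points on the curve}
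On $G=0$ the functions $v$ and $m$ have no common zero, since at such a point $au=1/u=1/2$ and $a=1/4$. Hence $\nabla G\ne0$ on $G=0$, and by \eqref{NF} the singular points of the system on it are those with $v=-3$. None of them lies on $\Gamma$. For $v=-3$ the equation $G=0$ reads $au^2+8u+1=0$, with the two distinct negative roots $-2/\gamma$ and $-2/(16-\gamma)$. The first gives the discarded point $P$, and the second gives one singular point on $\Lambda$. Finally, on $x=0$ we have $\dot x=-2ay$, so the origin is the only singular point there. Thus $\Lambda$ contains exactly two singular points.

\subsection{The limit cycle}
The oval $\Gamma$ is invariant and free of singular points, so it is a periodic orbit. Let $T$ be its period. As $\nabla G\ne0$ on $\Gamma$, we can use $G$ as a coordinate on a transversal section. By \eqref{Gdot} the return map multiplies this coordinate by $\exp\int\kappa\,dt$, the integral being taken along the orbit until it returns. Its derivative at $\Gamma$ is therefore $\exp\int_0^T\kappa\,dt$.

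On $\Gamma$ we have $u>0$ and $v+3>0$, and \eqref{NF} reduces to $\dot u/u=-4x(v^2+3v)$ and $\dot v/(v+3)=2xm$. Hence
\[
\kappa=2\,\frac{\dot v}{v+3}-\frac43\,\frac{\dot u}u-\frac{16}3\,xv^2\quad\text{on }\Gamma.
\]
The first two terms are derivatives of periodic functions, so
\[
\int_0^T\kappa\,dt=-\frac{16}3\int_0^Txv^2\,dt .
\]
This is not zero, because $x$ has constant sign on $\Gamma$ and $v\not\equiv0$. So $\Gamma$ is a hyperbolic limit cycle, and (b) is proved.

\subsection{The two families are not equivalent}
We use two classical facts, see \cite[Chapter 6]{DLA}. First, the index of an isolated singular point of an analytic planar system is preserved by topological equivalence. Indeed, it is $1$ for a center or a focus, and otherwise it is $1+(e-h)/2$, where $e$ and $h$ count the elliptic and the hyperbolic sectors. Second, if a circle surrounds all the singular points and these are finitely many, the sum of their indices is the degree of the vector field along the circle.

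Let $(p_2,q_2)$ be the quadratic part of \eqref{QS}, and let $\ell=by-(5\gamma-64)x$. Since $b\ne0$, the pair $(x,\ell)$ is a linear system of coordinates, in which
\[
p_2=x\ell,\qquad b\,q_2=2\ell^2+(11\gamma-160)x\ell+8(\gamma-8)(\gamma-20)x^2.
\]
Invertible linear changes in the source and in the target affect only the sign of the degree. Up to such changes, $(p_2,q_2)$ is the map
\[
(x,\ell)\mapsto(\ell^2+\delta x^2,\;2x\ell),\qquad \delta=4(\gamma-8)(\gamma-20)\ne0.
\]
Its components are coprime, so \eqref{QS} has finitely many singular points. It vanishes only at the origin, so on a large circle it dominates the linear terms and has the same degree as \eqref{QS}.

If $\gamma\in I_1$, then $\delta>0$. The first component is positive on the circle and the degree is $0$. If $\gamma\in I_2$, then $\delta<0$. After multiplying the second component by $\sqrt{-\delta}$, the map is the complex square of $\ell+i\sqrt{-\delta}\,x$, and the degree is $\pm2$. Hence the sum of the indices of the finite singular points is $0$ for AFL5 and $\pm2$ for CLS5. This proves (c) and the theorem.\hfill$\Box$

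\end{document}
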